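\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rmk}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\bA}{\mathbb A}
\newcommand{\bS}{\mathbb S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\newcommand{\na}{\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\rs}{\rho^\sharp}
\newcommand{\Ps}{P^\sharp}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Decay and stability without a priori bounds]{Decay and stability of global solutions to the 3D compressible Navier--Stokes equations without a priori bounds}
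\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study large strong solutions of the compressible Navier--Stokes equations in $\R^3$, with pressure $\rho^\gamma$ and constant viscosities. Earlier theorems on their decay and stability assume that the density is bounded uniformly in time. For $\gamma>27/22$ we prove the following with no such assumption.

\noindent$\bullet$ Every global strong solution converges to the equilibrium in $H^2$, at the rates of the heat equation. In particular, there is no blow-up at infinite time.

\noindent$\bullet$ A solution of small energy that survives one unit of time is global, however large its initial density is.

\noindent$\bullet$ Every global strong solution is stable. The data of such solutions form an open set.

\noindent For $1\le\gamma\le27/22$ we obtain decay and stability assuming only an $L^3$ bound on the density.
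\end{abstract}
\maketitle

\section{Introduction}
We consider the barotropic compressible Navier--Stokes equations in $\R^3$:
$$
\left\{\begin{array}{l}
\partial_t\rho+\dv(\rho u)=0,\\
\partial_t(\rho u)+\dv(\rho u\otimes u)+\na P=Lu,\\
(\rho,u)\to(1,0)\quad\text{as }|x|\to\infty .
\end{array}\right.\leqno(CNS)
$$
The unknowns are the density $\rho>0$ and the velocity $u$. The pressure is $P=\rho^\gamma$ with $\gamma\ge1$, and $L=\mu\Delta+(\mu+\lambda)\na\dv$. The viscosities are constants subject only to $\mu>0$ and $\nu:=2\mu+\lambda>0$. We ask how a large solution behaves as $t\to\infty$ when all we know is that it exists for all times.

\subsection{Earlier work on the system (CNS)}
\subsubsection{Strong solutions}
Local existence goes back to Nash \cite{Nash}. Global solutions near the equilibrium were constructed by Matsumura and Nishida \cite{MN}, and in critical spaces by Danchin \cite{Dan1}. Hoff \cite{Hoff} and Huang, Li and Xin \cite{HLX} treated data of small energy, with a threshold that depends on further norms of the data, among them $\sup\rho_0$. Large solutions can blow up in finite time \cite{MRRS,BCG}.

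\subsubsection{Integrability of the density}
For $\gamma>3/2$ the dissipation controls the kinetic energy of the dense regions. This underlies the theory of weak solutions \cite{Lions,FNP}. Hong, Peng and Zhu \cite{HPZ} recently adapted Serre's compensated integrability \cite{Serre} to viscous flows. They obtained $\rho\in L^q_{t,x}$ for $q<\gamma+1/6$, which allows $q>3/2$ when $\gamma>4/3$. Liu and Zhang \cite{LZ} constructed weak solutions for $\gamma>9/8$ by bounding a different quantity, a negative Sobolev norm of the momentum.

\subsubsection{Global dynamics and stability}
He, Huang and Wang \cite{HHW} considered global smooth solutions such that
\begin{equation}\label{hhw}
\mu>\lambda/2,\qquad \sup_{t\ge0}\|\rho(t)\|_{C^\alpha}<\infty .
\end{equation}
For data in $H^2\cap L^{p_0}$ with $1\le p_0<2$, they proved uniform $H^2$ bounds and decay in $H^1$ at the rate of the heat equation. Under further uniform bounds they also proved stability. Gao, Wei and Yao \cite{GWY} sharpened the rates for derivatives. For the decay, the H\"older bound was weakened to $\sup_t\|\rho(t)\|_{L^\infty}<\infty$ by Wu, Yao and Zhang \cite{WYZ} on the torus, by Wu and Zhong \cite{WZ} in $\R^3$, and by Liu, Wu and Zhong \cite{LWZ} in bounded domains. Without a bound on the density, decay of the energy is known in bounded domains \cite{PS}. That does not prevent the density from becoming unbounded on smaller and smaller sets.

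For incompressible fluids no uniform bound is needed: solutions are eventually regular \cite{Leray}, and every global solution decays and is stable \cite{GIP}. We prove the analogue of the latter theorem for (CNS).

\subsection{Main idea and strategy}
The main task is to show that small energy alone forces the density to be bounded one or two units of time later. The energy is supercritical. Hoff's functional $\int\rho|\dot u|^2$ is subcritical for $\gamma>1$, but we have no bound on it at any time. We connect the two as follows.
\begin{enumerate}
\item We truncate the density at a level $k$ and split $u=v+w$. We measure $v$ by Hoff's functional, and we measure $w$ and the excess density by their energy with weight $\eta^{-2}\sim k^{2\gamma}$. The splitting is chosen to minimize the sum. For fixed $k$ the minimum is bounded by the energy. As $k\to\infty$ it becomes Hoff's functional.
\item We let $k$ reach infinity in finite time. The dissipation pays for the growth of the weight. The error terms are summable if the density is bounded in $L^q_{t,x}$ at each scale, for some $q>3/2$.
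\item We prove this bound for $\gamma>27/22$. We use Serre's convex test functions \cite{Serre} and the idea from \cite{HPZ} of capping their Hessians. The gain over \cite{HPZ} comes from working on Calder\'on--Zygmund cubes and iterating.
\end{enumerate}
The first step is in the spirit of the Moreau--Yosida approximation and of the $I$-method \cite{CKSTT}. Finally we show that the energy of a global solution tends to zero, so that the above applies at late times.

\subsection{Notation and main results}
We write $\|\cdot\|_s$ for the norm of $L^s(\R^3)$, and
$$
a=\rho-1,\quad U=(a,u),\quad m=\rho u,\quad D_t=\partial_t+u\cdot\na,\quad \dot u=D_tu .
$$
The symmetric form $B(v,w)=-\int Lv\cdot w$ satisfies $B(v,v)\sim\|\na v\|_2^2$. The dyadic blocks are denoted by $\dot\Delta_i$, see \cite{BCD}.

A \emph{strong solution} on an interval $I$ satisfies $U\in C(I;H^2)$, $u\in L^2_{loc}(I;H^3)$ and $\rho>0$. It is \emph{global} if $I=[0,\infty)$. This definition involves no bound that is uniform in time. Put $H=\rho\int_1^\rho(\tau^\gamma-1)\tau^{-2}d\tau$. Then $H\sim a^2$ for $\rho\le2$, $H\ge c\rho^\gamma$ for $\rho\ge2$, and $P-1=\gamma a+(\gamma-1)H$. The energy identity reads
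\begin{equation}\label{energy}
E'+B(u,u)=0,\qquad E(t)=\int\Big(\frac12\rho|u|^2+H\Big)dx .
\end{equation}

Our first theorem describes the global dynamics.

\begin{thm}\label{T1}
Let $(\rho,u)$ be a global strong solution of (CNS). Assume that
\begin{equation}\label{H}
\gamma>\tfrac{27}{22},\qquad\text{or that}\qquad
1\le\gamma\le\tfrac{27}{22}\ \text{ and }\ \sup_t\|(\rho(t)-2)_+\|_3\le M<\infty .
\end{equation}
\begin{enumerate}
\item {\bf (Uniform bounds and convergence)} The density is bounded above and away from zero on $[0,\infty)\times\R^3$, and $\|U(t)\|_{H^2}\to0$ as $t\to\infty$.
\item {\bf (Decay rates)} If $U_0\in L^{p_0}$ with $1\le p_0\le2$, and $\beta=\frac34(\frac2{p_0}-1)$, then
\begin{equation}\label{rates}
\|\na^jU(t)\|_2\le C(1+t)^{-\beta-j/2},\qquad j=0,1,2 .
\end{equation}
\item {\bf (Integrability in time)} If moreover $p_0<2$, then
$$\int_0^\infty\big(\|\na a\|_{H^1}^2+\|\na u\|_{H^2}^2+\|\na u\|_\infty\big)dt<\infty .$$
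\end{enumerate}
\end{thm}

\begin{rmk}
For $\gamma>27/22\approx1.227$, which includes $5/3$, $7/5$ and $4/3$, both conditions in \eqref{hhw} are removed and nothing replaces them. For the remaining exponents, the $L^3$ bound is weaker than an $L^\infty$ bound, since \eqref{energy} controls the measure of $\{\rho>2\}$. We have not been able to remove it. The constant in \eqref{rates} depends on the solution.
\end{rmk}

The mechanism behind Theorem \ref{T1} also gives a statement with universal constants.

\begin{thm}\label{T2}
Let $\gamma>27/22$. There are $\eps_0,C_0>0$, depending only on $\mu,\lambda,\gamma$, with the following property. If a maximal strong solution has $E(0)\le\eps_0$ and lifespan $T^*>1$, then $T^*=\infty$, and
$$\|\sqrt\rho\,\dot u(t)\|_2\le1\quad(t\ge1),\qquad \|\rho(t)\|_\infty\le C_0\quad(t\ge2).$$
\end{thm}

Our last theorem concerns stability.

\begin{thm}\label{T3}
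Let $\bar U$ be a global strong solution satisfying \eqref{H}. For every $\eps>0$ there is $\delta>0$ such that data with $\|U_0-\bar U_0\|_{H^2}\le\delta$ generate a global strong solution, and
$$\sup_{t\ge0}\|U(t)-\bar U(t)\|_{H^2}\le\eps .$$
If $\bar U_0\in L^{p_0}$ for some $p_0\in[1,2)$, then in addition $\sup_{t\ge0}\|U(t)-\bar U(t)\|_2\le C\|U_0-\bar U_0\|_2$, with $C$ depending on $\bar U$.
\end{thm}

\begin{rmk}
Thus for $\gamma>27/22$ the data of global strong solutions form an open subset of $H^2$. The stability theorem of \cite{HHW} assumes more of $\bar U$ and has a logarithmic modulus. It measures perturbations in critical Besov spaces, which we do not treat.
\end{rmk}

\subsection{Organization of the paper}
Section 2 proves Theorems \ref{T2} and \ref{T1}, and Section 3 proves Theorem \ref{T3}. The appendix contains the convex test function and some standard estimates.

\section{Global dynamics of the system (CNS)}
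For $k\ge1$, the two equations in (CNS) are invariant under
\begin{equation}\label{scale}
\tilde\rho=k^{-1}\rho(k^{-\gamma}t,\ell x),\qquad \tilde u=k^{-\frac{\gamma-1}2}u(k^{-\gamma}t,\ell x),\qquad \ell=k^{-\frac{\gamma+1}2}.
\end{equation}
In Sections \ref{s:int} and \ref{s:dis}, constants depend only on $\mu,\lambda,\gamma$ and on the parameters indicated.

\subsection{Higher integrability of the density}\label{s:int}
\begin{prop}\label{Pint}
Let $\gamma>27/22$. There is $q=q(\gamma)\in(3/2,2]$ with the following property. Let $(\rho,u)$ be a strong solution, possibly rescaled by \eqref{scale}, on an interval $I=[t_1,t_2]$ of length at most $1$. Put $e=\rho|u|^2+P$, and suppose that for some $\Gamma\ge1$
\begin{equation}\label{Gam}
\sup_{I}\int(e-\Gamma)_+\,dx+\int_I\!\int(|\na u|^2-\Gamma)_+\,dx\,dt\le\Gamma .
\end{equation}
Then $\int_I\int_{\{\rho>2\Gamma\}}\rho^q\,dx\,dt\le C(\Gamma)$.
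\end{prop}

\begin{proof}
Constants may depend on $\Gamma$. Let $\Pi(y)=\int_I\int_{\{\rho>y\}}P$, and consider the bound
\begin{equation}\label{Pb}
\Pi(y)\le Cy^{\gamma-b}\qquad(y\ge2\Gamma).
\end{equation}
It holds for $b=\gamma$, by \eqref{Gam}. It gives $|\{\rho>y\}|\le Cy^{-b}$ in space-time, so it suffices to prove it for some $b>3/2$. We show that \eqref{Pb} with $\gamma\le b\le3/2$ implies \eqref{Pb} with $b'=\gamma+\frac b{1+3b}$. Since
$$b'-b=\gamma-\frac{3b^2}{1+3b}\ge\gamma-\frac{27}{22}>0,$$
finitely many iterations then finish the proof.

{\it Step 1: The tensor.} Let $K$ be large, and put $\Lambda=K^b$ and $V=(\Lambda/K)^{1/2}$. Use $x_0=Vt$ as the time variable. On the slab $\Sigma=VI\times\R^3\subset\R^4$, set
$$
\bA=\frac1\Lambda\begin{pmatrix}V^2\rho&V\rho u^{\top}\\ V\rho u&\rho u\otimes u+P\,{\rm Id}\end{pmatrix},\qquad
\bS=\frac1\Lambda\big(\mu\na u+(\mu+\lambda)\dv u\,{\rm Id}\big).
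$$
The equations become
\begin{equation}\label{div}
\dv_{x_0,x}\bA=(0,\dv_x\bS).
\end{equation}
Moreover
\begin{equation}\label{alg}
\bA\ge\frac P\Lambda\,{\rm diag}(0,1,1,1),\qquad \det\bA=\frac{\rho P^3}{K\Lambda^3},\qquad
\frac\rho K\le\tr\bA\le\frac\rho K+\frac{3e}\Lambda .
\end{equation}

{\it Step 2: Selection of cubes.} Let $R=K^{-1/5}$ and
$$
\Theta=\Big(\tr\bA+\frac{|\na u|^2}\Lambda\Big)\one_\Sigma+\sum_{i=1,2}\tr\bA(Vt_i,x)\,\one_{\{|x_0-Vt_i|\le3R\}} .
$$
Split $\rho$ at the level $K/12$, and split $e$ and $|\na u|^2$ at the level $\Gamma$. For large $K$ the bounded parts contribute at most $1/2$ to $\Theta$. Since $K^{-5/4}\le V/\Lambda\le K^{-1}$, the bounds \eqref{Gam} and \eqref{Pb} give
\begin{equation}\label{Th}
\int_{\R^4}(\Theta-\tfrac12)_+\le CV\big(K^{-\gamma}\Pi(K/12)+\Lambda^{-1}\big)+CRK^{-\gamma}\le\frac{CV}\Lambda\le\frac CK .
\end{equation}
Start from a grid of cubes $Q\subset\R^4$ of side $R$. For these, the mean of $\Theta$ over the concentric triple $3Q$ is at most $\frac12+CK^{-1/5}\le1$. Select the maximal dyadic subcubes $Q$ for which this mean exceeds $1$. Comparison with the parent shows that it is then at most $16$. The selected cubes are disjoint and cover almost all of $\Sigma\cap\{\rho>K\}$. By \eqref{Th} and the weak $L^1$ bound for the maximal function,
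\begin{equation}\label{vol}
\sum|Q|\le CV/\Lambda .
\end{equation}

{\it Step 3: The estimate on one cube.} Fix a selected cube $Q$. Let
$$\mathcal Z=Q\cap\Sigma\cap\{\rho>K\Lambda^3\},\qquad X=|Q|^{-1}\int_{\mathcal Z}P.$$
We claim that $X\le C$, and may assume that $X>0$. Equation \eqref{div} is preserved when $\bA$ and $\bS$ are composed with a dilation. So we take $Q$ to be the unit cube, and Step 2 gives
$$
\int_{3Q\cap\Sigma}\big(|\bA|+\Lambda|\bS|^2\big)+\int_{3Q\cap\partial\Sigma}|\bA|\le C .
$$
Let $\phi$ be the function of Lemma \ref{Lcap} for $h=P\one_{\mathcal Z}/X$, and let $\phi_\eps$ be a mollification of it. Since $0\le\na_x^2\phi_\eps\le\Lambda$ and $|\na\phi_\eps|\le1$,
$$\int_{3Q}|\na_x^2\phi_\eps|^2\le\Lambda\int_{3Q}\Delta_x\phi_\eps\le C\Lambda .$$
Test \eqref{div} on $\Sigma$ with $\chi\na\phi_\eps$, where $0\le\chi\in C_c^\infty(3Q)$ equals $1$ on $Q$. This yields
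$$
\int_\Sigma\chi\,\bA:\na^2\phi_\eps\le C+\int_\Sigma\chi|\bS||\na_x^2\phi_\eps|\le C .
$$
By Fatou's lemma, $\int_{\mathcal Z}\bA:\na^2\phi\le C$ for the pointwise Hessian. At almost every point of $\mathcal Z$, Lemma \ref{Lcap} and \eqref{alg} give one of
$$
\bA:\na^2\phi\ge P,\qquad\qquad \bA:\na^2\phi\ge4(h\det\bA)^{1/4}\ge PX^{-1/4}.
$$
Hence $\min(X,X^{3/4})\le C$, which proves the claim.

Summing over the cubes and using \eqref{vol}, we get $V\Pi(K\Lambda^3)\le CV/\Lambda$. Thus $\Pi(K^{1+3b})\le CK^{-b}$ for all large $K$, which is \eqref{Pb} for $b'$.
\end{proof}

From now on $q$ is this exponent if $\gamma>27/22$, and $q=2$ otherwise. We define $s\in[12,\infty)$ by $\frac1s=\frac13-\frac1{2q}$.

\subsection{The dissipation inequality}\label{s:dis}
The goal of this subsection is the following smoothing estimate.

\begin{prop}\label{Psm}
Let $\delta>0$. There is $\eps_0>0$, depending only on $\delta,\mu,\lambda,\gamma$, and on $M$ in the second case of \eqref{H}, with the following property. If a strong solution on $[0,T]$, $1\le T\le2$, satisfies \eqref{H} and $E(0)\le\eps_0$, then
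$$\sup_{1\le t\le T}\int\rho|\dot u|^2dx+\int_1^T\|\na\dot u\|_2^2\,dt\le\delta .$$
\end{prop}

\subsubsection{The functional}
Let $A\ge1$ and $\theta\in(0,1)$ be constants, to be fixed below. Let $\eta(t)>0$ be Lipschitz and nonincreasing, and define $k(t)$ by $\eta=\theta k^{-\gamma}$. We always assume $k\ge2$. Put
\begin{gather*}
\Omega=\{\rho>k\},\quad r=\min(\rho,k),\quad\rs=\rho-r,\quad p=r^\gamma-1,\quad\Ps=\rho^\gamma-r^\gamma,\\
H_k=\rho\int_1^\rho\Ps(\tau)\,\frac{d\tau}{\tau^2},\qquad Q_k=\rho\int_1^\rho p(\tau)^3\,\frac{d\tau}{\tau^2}.
\end{gather*}
In the integrals, $\Ps$ and $p$ are regarded as functions of the density. Both $H_k$ and $Q_k$ are nonnegative. We have
\begin{equation}\label{HQ}
\begin{gathered}
\Ps=(\gamma-1)H_k+\gamma k^{\gamma-1}\rs,\\
Q_k\sim a^4\ \text{ for }\rho\le2,\qquad Q_k\ge c\rho\,r^{3\gamma-1}\ \text{ for }\rho>2 .
\end{gathered}
\end{equation}
Define
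\begin{gather*}
\Psi=\min_{v\in H^2}\Big\{\frac12\int\frac{|Lv-\na p|^2}r+\frac1{2\eta^2}\int\rho|u-v|^2\Big\},\\
\Phi=\Psi+\eta^{-2}\int H_k+A\int Q_k .
\end{gather*}
The expression in braces is strictly convex and coercive. Let $v$ be its minimizer, and put $w=u-v$ and $f=(Lv-\na p)/r$. Together with the Euler--Lagrange equation, this gives
\begin{equation}\label{EL}
Lv-\na p=rf,\qquad Lf=\eta^{-2}\rho w .
\end{equation}
In particular $f\in H^2$. We also set $F=\nu\dv v-p$ and $G=(F,\curl v)$, so that $G=\cT(rf)$ in the notation of \eqref{ell}. The dissipation and the remainder are
\begin{align*}
\cD&=B(f,f)+\eta^{-2}B(w,w)+k^\gamma\eta^{-2}\int\Ps,\\
\cR&=\int|\na w|(|p|+|\na v|)|\na f|+k\int_\Omega(|F|+|\na w|)|f|^2+\eta^{-2}\int\big(\rs|f||w|+\Ps|F|\big).
\end{align*}
Testing the second equation of \eqref{EL} with $w$ gives
\begin{equation}\label{pay}
\eta^{-3}\int\rho|w|^2=-\eta^{-1}B(f,w)\le\tfrac12\cD .
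\end{equation}
This is what allows $\eta$ to reach zero in finite time.

\begin{lem}\label{Lder}
One can choose $A$, $\theta$ and $c_0,\delta_0\in(0,1)$ so that the following holds. If $|\eta'|\le c_0$, then $\Phi$ is absolutely continuous, and at almost every time at which $\Phi\le\delta_0$,
$$
\Phi'+c\cD\le C\big(\|\na u\|_2^2+E+\Phi+\cR\big)+C\one_{\{\gamma=1\}}\frac{|\eta'|^2}\eta\|\rs\|_3^3 .
$$
\end{lem}

\begin{proof}
Until $A$ and $\theta$ are fixed, the constants do not depend on them.

{\it Step 1: The derivative of $\Psi$.} The pair $(v,f)$ is a critical point, with critical value $\Psi$, of
$$
\mathcal L(t,v,f)=-B(v,f)+\int p\dv f-\frac12\int r|f|^2+\frac1{2\eta^2}\int\rho|u-v|^2 .
$$
The linear system \eqref{EL} for $(v,f)$ is invertible on $H^1\times H^1$. Indeed, testing the two equations with $f+\eps v$ and $-v+\eps f$, for small $\eps$, gives a definite form. On compact time intervals the coefficients are Lipschitz in time with values in $L^3+L^\infty$, and the sources are Lipschitz with values in $H^{-1}$. So $(v,f)$ is Lipschitz in time with values in $H^1\times H^1$, and $\Psi'=\partial_t\mathcal L$ almost everywhere. That is,
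\begin{equation}\label{Psi}
\begin{split}
\Psi'={}&\int p_t\dv f-\frac12\int r_t|f|^2-\eta^{-2}\int\rho w\cdot(u\cdot\na v)\\
&+\eta^{-2}\int w\cdot(Lu-\na P)+|\eta'|\eta^{-3}\int\rho|w|^2 .
\end{split}
\end{equation}
By \eqref{EL}, we have $Lu-\na P=Lw+rf-\na\Ps$ and $\eta^{-2}\int\rho w\cdot f=-B(f,f)$. So the fourth term equals
\begin{equation}\label{four}
-\eta^{-2}B(w,w)-B(f,f)-\eta^{-2}\int\rs f\cdot w+\eta^{-2}\int\Ps\dv w .
\end{equation}
The continuity equation gives, almost everywhere,
$$
r_t+\dv(ru)=(k'+k\dv u)\one_\Omega,\qquad D_tp=-\gamma(1+p)\dv u\,\one_{\Omega^c}+(k^\gamma)'\one_\Omega .
$$
Using \eqref{EL} again, we write the first three terms of \eqref{Psi} as
\begin{multline*}
\int\big(p_t\dv f+\na p\cdot(u\cdot\na f)\big)+\big[B(v,u\cdot\na f)+B(f,u\cdot\na v)\big]\\
-\frac12\int_\Omega(k'+k\dv u)|f|^2 .
\end{multline*}
After two integrations by parts, the first integral is $\int D_tp\,\dv f+O(\int|p||\na u||\na f|)$. If $c_0\le\theta$, then $(k^\gamma)'=|\eta'|k^{2\gamma}/\theta\le4p^2$ on $\Omega$. In the bracket, the terms with second derivatives combine into $u\cdot\na$ of a bilinear expression in $\na v$ and $\na f$. So the bracket is $O(\int|\na u||\na v||\na f|)$. In the last term we use
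\begin{equation}\label{divu}
\dv u=\nu^{-1}(p+F)+\dv w .
\end{equation}
Since $k'\ge0$ and $p>0$ on $\Omega$, that term is at most $C\cR$. As $|\na u|\le|\na v|+|\na w|$, the first three terms of \eqref{Psi} are therefore at most $C\cR+I_1$, where
$$I_1=C\int\big(|\na u|+|\na v|^2+p^2\big)|\na f| .$$

{\it Step 2: The potential terms.} Direct computation gives
\begin{align*}
\frac d{dt}\int H_k&=-\int\Ps\dv u-\gamma k'k^{\gamma-2}\int\rs,\\
\frac d{dt}\int Q_k&=-\int p^3\dv u+3\gamma k'k^{\gamma-2}(k^\gamma-1)^2\int\rs .
\end{align*}
If $3A\theta^2\le1$, the two terms with $k'$ make a nonpositive total contribution to $\Phi'$. Now insert \eqref{divu}. The last term of \eqref{four} cancels, and $p\ge k^\gamma/2$ on $\Omega$. We obtain
$$
\Phi'+B(f,f)+\frac{B(w,w)}{\eta^2}+\frac{k^\gamma}{2\nu\eta^2}\int\Ps+\frac A\nu\|p\|_4^4\le C\cR+I_1+I_2+I_3,
$$
where
$$
I_2=A\int|p|^3\big(\nu^{-1}|F|+|\dv w|\big),\qquad I_3=|\eta'|\eta^{-3}\int\big(\rho|w|^2+2H_k\big).
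$$

{\it Step 3: Absorption.} By \eqref{ell}, Young's inequality and $|p|\le\theta/\eta$,
$$
I_1+I_2\le\frac14B(f,f)+\Big(C+\frac A{2\nu}\Big)\|p\|_4^4+C\|\na u\|_2^2+CA\|G\|_4^4+CA\theta^2\frac{B(w,w)}{\eta^2}.
$$
Write $G=G_1+G_2$ with $G_1=\cT(rf\one_{\{\rho\le2\}})$. The Sobolev and H\"older inequalities and \eqref{HQ} give $\|G_1\|_6^2\le C\Phi$ and
$$
\|G_2\|_4^4\le C\|rf\one_{\{\rho>2\}}\|_{12/7}^4\le C\|r\one_{\{\rho>2\}}\|_3^3\,\|\sqrt rf\|_2^2\,\|f\|_6^2\le C\Phi^2B(f,f).
$$
Pointwise, $|G|^4\le|G|^2+C|G_1|^6+C|G_2|^4$ and $|G|\le C(|\na u|+|\na w|+|p|)$. Since $p^2\le C(H+Q_k)$, $\eta\le\theta$ and $\Phi\le1$, it follows that
$$
\|G\|_4^4\le C\big(\|\na u\|_2^2+\theta^2\eta^{-2}B(w,w)+E+\Phi+\Phi^2B(f,f)\big).
$$
Fix $A$ large, and then $\theta$ and $\delta_0$ small. This absorbs the terms of $I_1+I_2$ that contain $\|p\|_4^4$, $B(f,f)$ or $B(w,w)$.

If $\gamma>1$, then \eqref{pay} and \eqref{HQ} give $I_3\le Cc_0\cD$. If $\gamma=1$, then $H_k\le(\rs)^2/k$, so that
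$$
|\eta'|\eta^{-3}\int H_k\le|\eta'|\eta^{-3}k^{-1}\|\rs\|_1^{1/2}\|\rs\|_3^{3/2}\le C\cD^{1/2}\,|\eta'|\eta^{-1/2}\|\rs\|_3^{3/2}.
$$
We conclude by Young's inequality and by taking $c_0$ small.
\end{proof}

\subsubsection{Estimate of the remainder}
At a fixed time, apply \eqref{scale} with $k=k(t)$. We rescale $v,w$ like $u$, and $r,\rs$ like $\rho$. We multiply $p,\Ps,G$ by $k^{-\gamma}$, and $f$ by $k^{-(3\gamma-1)/2}$. Then \eqref{EL} is preserved, $k$ becomes $1$, and $\eta$ becomes $\theta$. Both $\cD$ and $\cR$ are multiplied by $k^{-4\gamma}\ell^{-3}$. Put
$$
\omega=k^{-3\gamma}\ell^{-3}\Phi=k^{-\frac32(\gamma-1)}\Phi,\qquad N=1+\|\tilde\rho^\sharp\|_q .
$$
By \eqref{HQ}, the rescaled quantities satisfy $\tilde r\le1$, $|\tilde p|\le1$ and
\begin{equation}\label{om}
|\tilde\Omega|+\int\big(\tilde\rho^\sharp+\tilde P^\sharp+\tilde p^4+\tilde r|\tilde f|^2+\tilde\rho|\tilde w|^2\big)\le C\omega .
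\end{equation}

\begin{lem}\label{Lrem}
There is $\kappa>0$ such that, if $\Phi\le1$, then for every $\eps>0$
\begin{equation}\label{rem}
\cR\le\eps\cD+C_\eps\,\omega^\kappa N^{3/2}\min(\cD,k^\gamma\Phi).
\end{equation}
If in addition $\gamma>1$ and $E\le1$, then
\begin{equation}\label{vb}
\|\tilde v\|_\infty+\|\na\tilde v\|_6\le C .
\end{equation}
\end{lem}

\begin{proof}
For \eqref{rem} we work with the rescaled quantities and drop the tildes. Note that $\omega\le1$. Let $\cM=\min(\cD,\omega)$ and $W=\|\sqrt\rho\,w\|_2$. By \eqref{pay} and \eqref{om},
$$W^2+\int\Ps\le C\cM .$$
Interpolation between $L^1$ and $L^q$ gives $\|\rs\|_{3/2}\le C\omega^{\kappa}N$ for some $0<\kappa\le2/s$. Hence
$$
\int\rs|f|^2\le C\omega^\kappa N\|\na f\|_2^2 .
$$
Testing $Lf=\theta^{-2}\rho w$ with $f$ now gives $\|\na f\|_2^2\le C\omega+C(N\omega)^{1/2}\|\na f\|_2$. Since also $\|\na f\|_2^2\le C\cD$, we get $\|\na f\|_2^2\le CN\cM$.

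Let $\frac1l=\frac12-\frac1s=\frac1{2q}+\frac16$. We use Bernstein's inequality for the low frequencies of $\na f$, and the equation with Sobolev's inequality for the high ones:
$$
\|\na f\|_l\le C\big(\|\na f\|_2+\|rw\|_2+\|\rs w\|_{2q/(q+1)}\big)\le C(N\cM)^{1/2}.
$$
From \eqref{ell} and \eqref{om} we also have
\begin{equation}\label{Gb}
\|G\|_6\le C\omega^{1/2},\quad \|G\|_\infty\le CN^{1/4}\omega^{1/2},\quad \|p\|_s+\|\na v\|_s\le CN^{1/4}\omega^{1/s}.
\end{equation}
The five terms of $\cR$ are therefore bounded as follows:
\begin{align*}
\int|\na w|(|p|+|\na v|)|\na f|&\le C\cD^{1/2}\,\omega^{1/s}N^{3/4}\cM^{1/2},\\
\int_\Omega|F||f|^2\le\|F\|_\infty|\Omega|^{2/3}\|f\|_6^2&\le C\omega N^{5/4}\cM,\\
\int_\Omega|\na w||f|^2\le\|\na w\|_2\|f\|_{L^2(\Omega)}^{1/2}\|f\|_6^{3/2}&\le C\cD^{1/2}\,\omega^{1/2}N^{3/4}\cM^{1/2},\\
\int\rs|f||w|&\le C\cD^{1/2}\,\omega^{\kappa/2}N^{1/2}\cM^{1/2},\\
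\int\Ps|F|&\le C\omega^{1/2}N^{1/4}\cM .
\end{align*}
Young's inequality gives \eqref{rem}. The bound on $\|\na\tilde v\|_6$ follows from \eqref{ell}, \eqref{om} and the first part of \eqref{Gb}.

To bound $v$ we return to the original variables. Let $d=6\gamma/(\gamma+1)\in(3,6)$. Both $G_1$ and $p\one_{\{\rho\le2\}}$ are bounded in $L^6$. By \eqref{HQ},
$$
\|G_2\|_d\le C\|r\one_{\{\rho>2\}}\|_{3\gamma}^{1/2}\|\sqrt rf\|_2\le C,\qquad
\|p\one_{\{\rho>2\}}\|_d\le Ck^{\gamma(1-3/d)}=Ck^{\frac{\gamma-1}2}.
$$
Thus $\|\na v\|_{L^6+L^d}\le Ck^{(\gamma-1)/2}$. Moreover $\int\rho|v|^2\le C$ and $|\{\rho<1/2\}|\le C$. So every ball of a suitable fixed radius contains a point where $|v|\le C$. Morrey's inequality gives $\|v\|_\infty\le Ck^{(\gamma-1)/2}$, which completes \eqref{vb}.
\end{proof}

\subsubsection{Removing the truncation}
\begin{proof}[Proof of Proposition \ref{Psm}]
We may assume that $\delta\le\delta_0$ is small and that $\eps_0\le1$. Let $j=1$ if $\gamma>27/22$ and $j=2$ otherwise, and take
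$$\eta(t)=\max\{\eta_0(1-t)_+^j,\ \eta_1\}.$$
Here $\eta_0\le c_0/2$ is so small that $k(0)\ge2$. The number $\eta_1<\eta_0$ is so small that the corresponding level $k$ exceeds $\sup_{[0,T]\times\R^3}\rho$. No constant below depends on $\eta_1$.

{\it Step 1: The initial value.} At $t=0$ we have $p^2+\rs+H_k+Q_k\le C(\eta_0)H$. Let $v_0\in H^2$ solve $Lv_0-\na p=rv_0$. Then $\int r|v_0|^2+\|\na v_0\|_2^2\le C\|p\|_2^2$. By \eqref{ell}, $\|v_0\|_\infty\le C\|v_0\|_{W^{1,6}}\le C(\eta_0)$, and so $\int\rho|v_0|^2\le C(\eta_0)E(0)$. Using $v_0$ as a competitor in $\Psi$, we find
$$\Phi(0)\le C(\eta_0)E(0).$$
Let $[0,T']$ be the largest subinterval of $[0,T]$ on which $\Phi(t)+\int_0^t\cD\le\delta$. There Lemmas \ref{Lder} and \ref{Lrem} give
\begin{equation}\label{main}
\Phi'+c\cD\le C(\|\na u\|_2^2+E+\Phi)+C\omega^\kappa N^{3/2}\min(\cD,k^\gamma\Phi)+C\one_{\{\gamma=1\}}\eta_0M^3 .
\end{equation}
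We show that $\Phi(t)+\int_0^t\cD\le\delta/2$ on $[0,T']$. This forces $T'=T$.

{\it Step 2: The case $\gamma>27/22$.} Fix $\eta_0$. Once $\eta=\eta_1$ we have $N=1$, and the term containing $N$ is absorbed by $c\cD$.

Before that time, let $\bar k$ be a power of $2$. The times in $[0,T']$ at which $\bar k/2\le k(t)\le\bar k$ form a bounded number of intervals $I$ of length at most $\bar k^{-\gamma}$. On such an interval, rescale the solution by \eqref{scale} with the constant $\bar k$. As $k\sim\bar k$, the bounds \eqref{om} and \eqref{vb} remain valid. They give
$$
\tilde e\le C\big(1+\tilde\rho^\sharp+\tilde P^\sharp+\tilde\rho|\tilde w|^2\big),\qquad
|\na\tilde u|^2\le2\big(1+|\na\tilde v|^6+|\na\tilde w|^2\big).
$$
Also $\iint|\na\tilde w|^2\le C\int_I\cD\le C$. Thus \eqref{Gam} holds with a fixed $\Gamma$. Proposition \ref{Pint}, together with \eqref{om} on the set $\{\tilde\rho\le2\Gamma\}$, yields $\int_IN^qk^\gamma dt\le C$. Therefore
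$$\int_I\omega^\kappa N^{3/2}k^\gamma\,dt\le C\bar k^{-\frac32\kappa(\gamma-1)} .$$
This is summable over $\bar k$. Gronwall's inequality in \eqref{main} and \eqref{energy} give $\Phi(t)+\int_0^t\cD\le CE(0)$. It remains to take $\eps_0$ small.

{\it Step 3: The case $1\le\gamma\le27/22$.} By \eqref{HQ}, $\int(\rs)^\gamma\le\int\Ps\le Ck^{-2\gamma}$. Interpolating with $\|\rs\|_3\le M$, we get
$$
(N-1)^2=k^{\frac{3\gamma-1}2}\|\rs\|_2^2\le C(M)\,k^{\frac{3\gamma-1}2-\frac{2\gamma}{3-\gamma}}
=C(M)\,k^{-\frac{3(\gamma-1)^2}{2(3-\gamma)}}\le C(M).
$$
If $\delta$ is small in terms of $M$, the term containing $N$ is absorbed by $c\cD$ at all times. Then $\Phi(t)+\int_0^t\cD\le C(\eta_0)E(0)+C\eta_0M^3$. We choose first $\eta_0$ and then $\eps_0$ small.

{\it Step 4: The limit $\eta_1\to0$.} On $[1,T]$ we have $r=\rho$, hence $\rho(\dot u-f)=Lw$. Moreover $\int\rho|w|^2\le2\delta\eta_1^2$ and $\int\rho|f|^2\le2\delta$. So $f(t)\rightharpoonup\dot u(t)$ in $L^2$ for each $t\in[1,T]$. By lower semicontinuity, the quantity in the proposition is at most $C\delta$. Since $\delta$ was arbitrarily small, the proof is complete.
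\end{proof}

\subsection{Uniform bounds and proof of Theorem \ref{T2}}
From now on $F=\nu\dv u-(P-1)$ is the usual effective flux, and $G=(F,\curl u)=\cT(\rho\dot u)$. We put $g=\|\sqrt\rho\,\dot u\|_2+\|\na\dot u\|_2$. The function $\zeta=\log\rho$ satisfies
\begin{equation}\label{zeta}
\nu D_t\zeta+e^{\gamma\zeta}-1=-F .
\end{equation}

\begin{lem}\label{Lup}
Suppose that $\|\sqrt\rho\,\dot u\|_2\le1$ on $[t_0,T^*)$, and that $\int_I\|\na\dot u\|_2^2\le1$ for each subinterval $I$ of length at most $1$. Then $\rho$ is bounded on $[t_0,T^*)\times\R^3$, and $\rho\le C_0(\mu,\lambda,\gamma)$ for $t\ge t_0+1$.
\end{lem}

\begin{proof}
The function $z(t)=\sup_x\zeta\ge0$ is locally absolutely continuous. By \eqref{ell},
$$\|F\|_\infty\le Ce^{3z/4}\|\na\dot u\|_2^{1/2}\le\tfrac12e^z+C\|\na\dot u\|_2^2 .$$
Reading \eqref{zeta} along particle paths, we get $\nu z'+\frac12e^z\le1+C\|\na\dot u\|_2^2$. This bounds $z$ on bounded intervals. For $t_1\ge t_0$, let
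$$z_1(t)=z(t)-\nu^{-1}\int_{t_1}^t(1+C\|\na\dot u\|_2^2).$$
Then $(e^{-z_1})'\ge1/(2\nu)$. Hence $z_1(t_1+1)\le\log(2\nu)$, and $z(t_1+1)\le C$.
\end{proof}

We next record three estimates, with constants depending on upper and lower bounds for $\rho$. Let $y_1=\|\na\zeta\|_2+\|\na\zeta\|_6$ and $y_2=\|\na^2\zeta\|_2$. Elliptic regularity gives
\begin{equation}\label{el2}
\begin{gathered}
\|\na G\|_{L^2\cap L^6}+\|G\|_\infty\le Cg,\qquad \|\na^2F\|_2\le C(1+y_1)g,\\
\|\na^2u\|_2\le C(\|\sqrt\rho\,\dot u\|_2+y_1),\qquad \|\na^2u\|_6\le C(g+y_1).
\end{gathered}
\end{equation}
Differentiating \eqref{zeta} once and twice produces transport equations with damping coefficient $\gamma P/\nu$. The sources are bounded by
$$C(|\na F|+|\na u||\na\zeta|)\quad\text{and}\quad C(|\na^2F|+|\na\zeta|^2+|\na u||\na^2\zeta|+|\na^2u||\na\zeta|).$$
Therefore
\begin{align}
y_1'+cy_1&\le C\|\na u\|_\infty y_1+Cg,\label{y1}\\
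y_2'+cy_2&\le C\|\na u\|_\infty y_2+C(1+y_1)(g+y_1).\label{y2}
\end{align}
Finally, $\na u$ is obtained from $G$ and $P-1$ by multipliers of order zero. So Bernstein's inequality gives
\begin{equation}\label{lip}
\|\na u\|_\infty\le C\Big(\|u\|_2+g+\sum_{i\ge2}\|\dot\Delta_iP\|_\infty\Big),\qquad
\|\dot\Delta_iP\|_\infty\le C\min(1,2^{-i/2}y_1).
\end{equation}

\begin{proof}[Proof of Theorem \ref{T2}]
Since $E$ is nonincreasing, Proposition \ref{Psm} with $\delta=1$ applies to all time translates of the solution. So Lemma \ref{Lup} applies with $t_0=1$. This gives the two bounds as long as the solution exists.

Suppose that $T^*<\infty$. Then $g\in L^2(1,T^*)$ and $\|F\|_\infty\le Cg$, so \eqref{zeta} bounds $\rho$ from below. By \eqref{lip}, $\|\na u\|_\infty\le C(g+\log(2+y_1))$. Now \eqref{y1}, \eqref{y2} and \eqref{el2} bound in turn $y_1$, $y_2$ and $\|U\|_{H^2}$ on $[1,T^*)$. By Lemma \ref{Lloc} the solution extends past $T^*$, a contradiction.
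\end{proof}

\subsection{Convergence to the equilibrium}
Here $(\rho,u)$ is a global strong solution satisfying \eqref{H}, and constants may depend on it. For $0<\sigma\le1$ let $J_\sigma=\chi(D/\sigma)$. The symbol $\chi$ is smooth and radial, takes values in $[0,1]$, equals $1$ for $|\xi|\le1/2$, and vanishes for $|\xi|\ge1$. We write (CNS) as
$$
a_t+\dv m=0,\qquad m_t-Lm+\gamma\na a=-\dv(\rho u\otimes u)-(\gamma-1)\na H-L(au).
$$
For $|\xi|\le1$ the symbol of the linear semigroup is bounded by $Ce^{-c|\xi|^2t}$, see \cite[Chapter 10]{BCD}. With $\cN=(\rho u\otimes u,H,au)$, Duhamel's formula gives, for $|\xi|\le1$,
\begin{equation}\label{duh}
|\widehat{(a,m)}(t,\xi)|\le Ce^{-c|\xi|^2t}|\widehat{(a_0,m_0)}(\xi)|+C\int_0^te^{-c|\xi|^2(t-\tau)}|\xi||\widehat\cN(\tau,\xi)|\,d\tau .
\end{equation}
The next proof combines this formula, used as in \cite{Wiegner}, with a pressure test of the kind used in \cite{Lions,FNP}.

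\begin{prop}\label{Pen}
$E(t)\to0$ as $t\to\infty$.
\end{prop}

\begin{proof}
{\it Step 1: Low frequencies.} Since $|\{\rho<1/2\}|\le C$, we have $\|u\|_2\le C(1+\|\na u\|_2)$. Hence $\|\cN\|_1\le C(1+\|\na u\|_2)$. The norm of $|\xi|e^{-c|\xi|^2t}$ in $L^2(|\xi|\le\sigma)$ is at most $C\min(\sigma^{5/2},t^{-5/4})$. So \eqref{duh} and \eqref{energy} yield
\begin{equation}\label{low}
\limsup_{t\to\infty}\big(\|J_\sigma(a,m)\|_2+\|J_\sigma(P-1)\|_2\big)\le C\sigma^{1/2}.
\end{equation}
For the pressure we also used $\|J_\sigma H\|_2\le C\sigma^{3/2}$.

{\it Step 2: High frequencies.} Define $p$ and $\rs$ with $k=2$, and put $n=1+\|\rs\|_{3/2}+\|\rs\|_q$. Then $\int_0^Tn\,dt\le C(1+T)$. In the first case of \eqref{H} this follows from Proposition \ref{Pint} on unit intervals, with $\Gamma=C(1+E(0))$. In the second case it is immediate. For every vector field $\psi$,
\begin{equation}\label{mom}
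\int\rho|u||\psi|\le C\big(\|\psi\|_2+n^{1/2}\|\psi\|_6\big).
\end{equation}
Take $\psi=\na\Delta^{-1}(1-J_\sigma)p$. The function $p$ is bounded in $L^2\cap L^\infty$, and $|p_t+\dv(pu)|\le C|\na u|$. So $\psi$ is bounded in $W^{1,l}$ for each $2\le l<\infty$, and $\|\psi_t\|_{L^2\cap L^6}\le C_\sigma\|\na u\|_2$. Furthermore
$$
\int\rho|u|^2|\na\psi|\le C\|\sqrt\rho\,u\|_2\|u\|_6\big(\|\na\psi\|_3+n^{1/2}\|\na\psi\|_s\big)\le C_\sigma n^{1/2}\|\na u\|_2 .
$$
We test the momentum equation with $\psi$, and we also apply \eqref{mom} to $(1-J_\sigma)u$. This gives
\begin{multline*}
\Big|\int_0^T\!\!\int(P-1)(1-J_\sigma)p\Big|+\Big|\int_0^T\!\!\int m\cdot(1-J_\sigma)u\Big|\\
\le C_\sigma\Big(1+\int_0^Tn^{1/2}\|\na u\|_2\,dt\Big)\le C_\sigma(1+T)^{1/2}.
\end{multline*}

{\it Step 3: Conclusion.} Combining this with \eqref{low}, we obtain
$$\limsup_{T\to\infty}\frac1T\int_0^T\!\!\int\big(\rho|u|^2+(P-1)p\big)\le C\sigma^{1/2},$$
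with $C$ independent of $\sigma$. The integrand is nonnegative, so its space integral tends to zero along a sequence of times. If $\gamma>1$, then $H\le C(P-1)p$. If $\gamma=1$, then $H\le C(P-1)p+C(\rs)^2$, and $\|\rs\|_2^4\le M^3\|\rs\|_1\le M^3\int(P-1)p$. In both cases $E\to0$ along the sequence. Since $E$ is monotone, the proposition follows.
\end{proof}

The logarithmic bound used for Theorem \ref{T2} is not uniform in time. In Step 2 below, a logarithmic modulus of continuity takes the place of the H\"older assumption in \eqref{hhw}.

\begin{prop}\label{PH2}
The density is bounded above and away from zero, and $\|U(t)\|_{H^2}\to0$.
\end{prop}

\begin{proof}
{\it Step 1: Uniform convergence of the density.} By Propositions \ref{Pen} and \ref{Psm},
\begin{equation}\label{g0}
\|\sqrt\rho\,\dot u(t)\|_2^2+\int_t^{t+1}g^2\,d\tau\to0 .
\end{equation}
So $\rho$ is bounded above by Lemma \ref{Lup}, and $\|F\|_\infty\le Cg$. Fix $\delta>0$. Along a particle path, \eqref{zeta} gives $\nu|\zeta|'\le-c_\delta+Cg$ while $|\zeta|\ge\delta$. Given $\eps<c_\delta/2$, there is $t_\eps$ such that $\int_{t_1}^{t_2}Cg\le\eps(1+t_2-t_1)$ for $t_2\ge t_1\ge t_\eps$. As $\zeta(t_\eps)$ is bounded, all paths reach $\{|\zeta|\le\delta\}$ within a common time. Afterwards they satisfy $|\zeta|\le\delta+\eps/\nu$. Hence $\|\zeta(t)\|_\infty\to0$. We now consider only times at which $1/2\le\rho\le2$.

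{\it Step 2: A modulus of continuity.} The bounds on $\dv u$ and $\curl u$ make $u$ log-Lipschitz. For $|x-x'|=d\le1/e$, \eqref{el2} gives
$$
|u(x)-u(x')|\le h\,d\log\frac1d,\qquad |F(x)-F(x')|\le h\,d^{1/2},
$$
where $h=C(\|u\|_2+g+\|a\|_\infty)$. For real $j\ge1$, let
$$\varpi(j,t)=\sup\{|\zeta(t,x)-\zeta(t,x')|:\ |x-x'|\le e^{-j}\}.$$
By \eqref{zeta}, the difference of the values of $\zeta$ on two particle paths is damped at a rate at least $c>0$. Fix $T_1$ with $e^{-cT_1}\le1/8$. Given $0<\eps<\log2$, choose $t_0$ so that
$$\|\zeta(t)\|_\infty+\|u(t)\|_2+\int_t^{t+T_1}h\le\eps\qquad(t\ge t_0).$$
Let $j\ge2$ and $t\ge t_0$. Two particles at distance at most $e^{-j}$ at time $t+T_1$ are at distance at most $e^{-j/2}$ throughout $[t,t+T_1]$. Hence
$$\varpi(j,t+T_1)\le\tfrac18\varpi(j/2,t)+C\eps e^{-j/4}.$$
We also have $\varpi\le2\eps$. Induction over time steps of length $T_1$ gives
$$\varpi(j,t)\le C\eps\big(j^{-2}+8^{-(t-t_0)/T_1}\big)\qquad(j\ge1,\ t\ge t_0).$$

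{\it Step 3: Derivatives.} We have $\|\dot\Delta_iP\|_\infty\le C\varpi(i\log2,t)$. So \eqref{lip} improves to
$$\|\na u\|_\infty\le C(g+\eps)+C\,8^{-(t-t_0)/T_1}\log(2+y_1),$$
with $C$ independent of $\eps$. Inserting this in \eqref{y1} and applying Gronwall's inequality, we get $\log(2+y_1)=O(t)$. It follows that
$$\limsup_{t\to\infty}\int_t^{t+1}\|\na u\|_\infty\le C\eps .$$
Take $\eps$ small. The damping in \eqref{y1} and \eqref{y2} then dominates, and \eqref{g0} gives first $y_1\to0$ and then $y_2\to0$. We conclude with \eqref{el2} and Proposition \ref{Pen}.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
Part (1) is Proposition \ref{PH2}. What remains is the usual argument for small solutions. Fix a small $\eps$, and choose $t_0$ with $\|U(t)\|_{H^2}\le\eps$ for $t\ge t_0$. Let $Z_j=\|\na^jJ_1(a,m)\|_2$. For $t\ge t_0$ we have $\|U\|_{H^2}\le C(Z_0+\|\na^2U\|_2)$, and Lemma \ref{Lsmall} gives
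\begin{equation}\label{hi}
\|\na^2U(t)\|_2^2\le Ce^{-c(t-t_0)}+C\int_{t_0}^te^{-c(t-\tau)}Z_2(\tau)^2\,d\tau .
\end{equation}
By \eqref{duh} and the Hausdorff--Young inequality,
$$Z_2(t)\le Z_0(t)\le C(1+t)^{-\beta}+C\int_0^t(1+t-\tau)^{-5/4}\|U(\tau)\|_2^2\,d\tau .$$
So $M_0(T)=\sup_{t\le T}(1+t)^\beta\|U\|_{H^2}$ satisfies $M_0\le C(t_0)+C\eps M_0$. This proves \eqref{rates} for $j=0$.

Next we split the integral in \eqref{duh} at $t/2$. On $[t/2,t]$ we use $\|\na^2\cN\|_1\le C\|U\|_2\|\na^2U\|_2$. The result is
\begin{multline*}
Z_2(t)\le C(1+t)^{-\beta-1}+C(1+t)^{-9/4}\int_0^{t/2}\|U\|_2^2\,d\tau\\
+C\int_{t/2}^t(1+t-\tau)^{-5/4}\|U\|_2\|\na^2U\|_2\,d\tau .
\end{multline*}
The middle term is at most $C(1+t)^{-\beta-5/4}$. By \eqref{hi}, $M_2(T)=\sup_{t\le T}(1+t)^{\beta+1}\|\na^2U\|_2$ satisfies $M_2\le C(t_0)+C\eps M_2$. This proves \eqref{rates} for $j=2$, and $j=1$ follows by interpolation.

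Integrating the inequality of Lemma \ref{Lsmall}, we finally get
\begin{equation}\label{H3}
\int_t^{t+1}\|\na^2u\|_{H^1}^2\,d\tau\le C(1+t)^{-2\beta-2}.
\end{equation}
Since $\|\na u\|_\infty\le C\|\na^2u\|_{H^1}$, part (3) follows from \eqref{rates} and \eqref{H3} when $\beta>0$.\qed

\section{Stability of global solutions}
\subsection{Comparison of two solutions}
Let $U$ and $\bar U$ be strong solutions whose densities are bounded above and away from zero. Put $w=u-\bar u$ and $H(\rho|\bar\rho)=H(\rho)-H(\bar\rho)-H'(\bar\rho)(\rho-\bar\rho)$. The relative energy $\mathcal E=\int(\frac12\rho|w|^2+H(\rho|\bar\rho))$ is comparable to $\|U-\bar U\|_2^2$. It satisfies the identity (see \cite{Germain})
$$
\mathcal E'+B(w,w)=-\int\rho(w\cdot\na\bar u)\cdot w-(\gamma-1)\int H(\rho|\bar\rho)\dv\bar u-\int\frac{\rho-\bar\rho}{\bar\rho}L\bar u\cdot w .
$$
Estimating $w$ in $L^6$ in the last term, we obtain
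\begin{equation}\label{rel}
\mathcal E'\le C\big(\|\na\bar u\|_\infty+\|\na^2\bar u\|_3^2\big)\mathcal E .
\end{equation}

\begin{lem}\label{Lcont}
Let $\bar U$ be a strong solution on $[0,T]$, and let $U_0^n\to\bar U_0$ in $H^2$. For large $n$ the solutions $U^n$ exist on $[0,T]$, and $U^n\to\bar U$ in $C([0,T];H^2)$.
\end{lem}

\begin{proof}
We use Kato's argument \cite{Kato}. It suffices to work on the common interval given by Lemma \ref{Lloc}, and to repeat finitely many times. By \eqref{rel} and interpolation, $U^n\to\bar U$ in $C(H^1\cap L^\infty)$. So the flows converge uniformly, with Jacobians bounded above and below. Let $d_n=\|U^n-\bar U\|_{H^2}$.

The $H^1$ norm of $(\partial_t-L/\rho^n)(u^n-\bar u)$ is at most $C(1+\|\bar u\|_{H^3})d_n$. The parabolic energy estimate gives
\begin{equation}\label{par}
\|(u^n-\bar u)(t)\|_{H^2}^2+\int_0^t\|u^n-\bar u\|_{H^3}^2\le o(1)+C\int_0^t(1+\|\bar u\|_{H^3}^2)\,d_n^2 .
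\end{equation}
Next, $Y^n=\na^2\log\rho^n$ solves $(\partial_t+u^n\cdot\na)Y^n=S^n$, where
$$S^n=-\na^2\dv u^n-[\na^2,u^n\cdot\na]\log\rho^n.$$
Define $\bar Y$ and $\bar S$ in the same way. Then $\|S^n-\bar S\|_2\le C\|u^n-\bar u\|_{H^3}+C\|\bar u\|_{H^3}d_n$. Let $\hat Y^n$ solve the transport equation with velocity $u^n$, source $\bar S$ and datum $\bar Y(0)$. The convergence of the flows gives $\hat Y^n\to\bar Y$ in $C(L^2)$. Moreover
$$\|(Y^n-\hat Y^n)(t)\|_2\le o(1)+C\int_0^t\|S^n-\bar S\|_2 .$$
So $d_n(t)^2$ is also bounded by the right side of \eqref{par}. Gronwall's inequality concludes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}
By \eqref{energy} and Lemmas \ref{Lloc} and \ref{Lsmall}, a solution that is small in $H^2$ at a time $T$ is global, and $\|U(t)\|_{H^2}\le C\|U(T)\|_{H^2}$ for $t\ge T$.

Let $\eps'>0$ be small. By Theorem \ref{T1} there is $T$ with $\|\bar U(t)\|_{H^2}\le\eps'$ for $t\ge T$. By Lemma \ref{Lcont}, if $\delta$ is small, then $U$ exists on $[0,T]$ and $\|U-\bar U\|_{H^2}\le\eps'$ there. So $U$ is global, and $\|U-\bar U\|_{H^2}\le C\eps'$ for all times. This is the first assertion.

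For small $\eps'$, both densities are bounded above and away from zero uniformly in time. If $\bar U_0\in L^{p_0}$ with $p_0<2$, then \eqref{H3} shows that the coefficient in \eqref{rel} is integrable on $(0,\infty)$. The second assertion follows.\qed

\section{Appendix}
\subsection{A convex function with capped Hessian}
We use the following theorem of Brenier \cite{Brenier} and McCann \cite{McCann}. If $h$ is a compactly supported probability density on $\R^4$, there is a convex function $\phi_0$ on $\R^4$ whose gradient takes values in the centered ball of volume $1$, and whose pointwise (Alexandrov) Hessian satisfies $\det\na^2\phi_0=h$ almost everywhere on $\{h>0\}$.

The alternative below is modelled on \cite{HPZ}, where it is obtained from barycentric transport. We derive it from the regularization of Lasry and Lions \cite{LL}.

\begin{lem}\label{Lcap}
Let $h$ be as above and let $\Lambda>0$. There is a convex $1$-Lipschitz function $\phi(x_0,x)$ on $\R\times\R^3$ such that $\na_x^2\phi\le\Lambda\,{\rm Id}$ in the sense of distributions, and such that at almost every point
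$$\det\na^2\phi\ge h\qquad\text{or}\qquad\Delta_x\phi\ge\Lambda .$$
\end{lem}

\begin{proof}
Put
$$\phi(x_0,x)=\inf_{y\in\R^3}\sup_{z\in\R^3}\Big\{\phi_0(x_0,x+y+z)-\frac\Lambda2|z|^2+\frac\Lambda2|y|^2\Big\}.$$
Both operations preserve joint convexity and the Lipschitz bound. Taking $z=-y$ shows that $\phi\ge\phi_0$. Expanding the squares shows that, for fixed $x_0$, the function $\frac\Lambda2|x|^2-\phi$ is the convex envelope of the superlinear function $\frac\Lambda2|x|^2-\phi_0$. This gives the upper bound on $\na_x^2\phi$.

Consider a point where $\phi$ and $\phi_0$ are twice differentiable and $\det\na^2\phi_0\ge h$. If $\phi=\phi_0$ there, then $\na^2\phi\ge\na^2\phi_0\ge0$, and the first alternative holds. Otherwise the convex envelope is affine on a segment that has the point in its interior. Then $\Lambda$ is an eigenvalue of $\na_x^2\phi$, and the second alternative holds.
\end{proof}

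\subsection{Standard estimates}
Let $Lv-\na p=\varphi$ and $G=(\nu\dv v-p,\curl v)$. Then $G=\cT\varphi$, where $\cT$ is a Fourier multiplier that is homogeneous of degree $-1$ and smooth away from the origin. The Calder\'on--Zygmund and Gagliardo--Nirenberg inequalities give, for $1<l<\infty$,
\begin{equation}\label{ell}
\|\na G\|_l\le C\|\varphi\|_l,\quad \|G\|_\infty\le C\|\varphi\|_2^{1/2}\|\varphi\|_6^{1/2},\quad
\|\na v\|_l\le C(\|G\|_l+\|p\|_l).
\end{equation}

We quote the classical local existence theorem, see \cite{Nash,Valli,Dan2}.

\begin{lem}\label{Lloc}
If $U_0\in H^2$ and $\inf\rho_0>0$, then (CNS) has a unique strong solution on some interval $[0,T]$. The quantities $1/T$, $\sup1/\rho$, $\|U\|_{C([0,T];H^2)}$ and $\|u\|_{L^2(0,T;H^3)}$ are bounded in terms of $\|U_0\|_{H^2}$ and $\inf\rho_0$.
\end{lem}

The last lemma is a form of the energy estimate of \cite{MN}.

\begin{lem}\label{Lsmall}
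As long as $\|U\|_{H^2}$ is sufficiently small, there is a functional $X\sim\|\na^2U\|_2^2$ such that
$$X'+c\big(X+\|\na^3u\|_2^2\big)\le C\|\na^2J_1(a,m)\|_2^2 .$$
\end{lem}

\begin{proof}
Let $\eps=\|U\|_{H^2}$ and $Y=\|\na^2U\|_2+\|\na^3u\|_2$. We have $a_t+\dv u=-\dv(au)$ and $u_t-Lu+\gamma\na a=S$, where
$$S=-u\cdot\na u-\frac a\rho Lu-\gamma(\rho^{\gamma-2}-1)\na a .$$
Sobolev's inequality gives $\|\na S\|_2+\|\na^2(au)\|_2\le C\eps Y$. After an integration by parts in the transport term, it also gives $|\int\na^2\dv(au):\na^2a|\le C\eps Y^2$. Hence
\begin{gather*}
\frac d{dt}\big(\gamma\|\na^2a\|_2^2+\|\na^2u\|_2^2\big)+c\|\na^3u\|_2^2\le C\eps Y^2,\\
\frac d{dt}\sum_i\int(1-J_1)\partial_iu\cdot\na\partial_ia+\gamma\|\na^2(1-J_1)a\|_2^2\le C\|\na^3u\|_2Y+C\eps Y^2 .
\end{gather*}
For small $\eps$ we also have $Y\le C(\|\na^3u\|_2+\|\na^2(1-J_1)a\|_2+\|\na^2J_1(a,m)\|_2)$. The lemma follows by adding a small multiple of the second inequality to the first.
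\end{proof}

\end{document}
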